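\documentstyle[prl,aps]{revtex}

\begin{document}

\title{Antiferromagnetic Interactions and the Fate of Horizontal Gap Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Antiferromagnetic spin fluctuations in a layered metal can select an
$A_{1g}$ gap with line nodes at $k_z=\pm\pi/2c$ in place of
$d_{x^2-y^2}$ pairing. For zero inter-planar hopping, we derive the
sharp condition under which this instability leads for every planar
band and coupling strength, in both BCS and Eliashberg theories. The
condition holds whenever the correlation lengths obey
$\xi_c/c\ge r_*\xi_{ab}/a$, and the constant $r_*\approx3.33$ cannot be
lowered. Under the same condition we find the global minimum of the
free energy at every temperature $0<T<T_c$. It has no nodes: the planes
pair off into fully gapped $s^{\pm}$ bilayers. With hopping, the nodal
BCS state is still unstable to period doubling if its gap exceeds the
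$c$-axis dispersion. At $T=0$ the dispersion may be as large as 1.5
times the gap.\\
\\
PACS numbers: 74.20.Mn, 74.20.Rp, 74.20.Fg, 74.25.Dw
\end{abstract}

A basic task for any magnetic theory of superconductivity is to say
which gap function a given interaction produces. For antiferromagnetic
spin fluctuations in one CuO$_2$ plane the answer is $d_{x^2-y^2}$
\cite{dwave}. Two magnetically correlated planes also admit the
nodeless $s^{\pm}$ state \cite{bilayer}, and the competition between
the two is now much debated in the nickelates \cite{nickel}.

Radtke, Liechtenstein, Yakovenko, and Das Sarma (RLYD) found the same
competition in a crystal of equally spaced planes \cite{RLYD}. They
solved the linearized BCS and Eliashberg equations numerically for one
band. When the magnetic correlation lengths satisfy roughly
$\xi_c/c>2\xi_{ab}/a$, they obtained an $A_{1g}$ gap resembling
$\cos k_zc$. They concluded that its stability must be decided
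separately for each band structure, and they left open whether a normal
region separates it from the $d$-wave phase. Their calculation did not
extend below $T_c$.

Later studies of spin-fluctuation pairing in three dimensions have also
treated particular bands numerically \cite{3D}, and gaps of the form
$\cos k_zc$ arise in several other models \cite{interlayer}. The work
closest to ours below $T_c$ is that of Potter {\it et al.}\ on stacks of
polar molecules \cite{Potter}. Assuming $s$-wave pairing between
adjacent layers and no tunneling, they showed from a Ginzburg-Landau
expansion that pairing forms only on alternate bonds. Proofs of global
minimality are available for translation-invariant BCS states
\cite{FHSS} and for isotropic, attractive Eliashberg theory \cite{Rens}.

Here we show that one inequality on the interaction makes the RLYD
instability dominant for {\it all} planar bands, and that this
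inequality is sharp. We then prove that under it the equilibrium state
has the dimerized form proposed in Ref.~\onlinecite{Potter}. This
requires no expansion in the gap and no assumption about its orbital
symmetry. Finally, we determine how much hopping the period-doubling
instability survives, and we exclude the normal region.

We set $a=c=k_B=1$, write $k$ and $q$ for planar wave vectors, and put
$z=k_z$. At Matsubara frequency $\nu$, the RLYD extension of the
interaction of Ref.~\onlinecite{MMP} is
\begin{equation}
V(q,q_z,\nu)=\frac{V_0}
{1+\xi_{ab}^2|q-Q|^2+\xi_c^2(q_z-\pi)^2+|\nu|/\omega_{\rm SF}} .
\label{eq:V}
\end{equation}
Here $Q=(\pi,\pi)$, $V_0>0$, and $\xi_c>0$. Each component of the
displacement from the peak is reduced to $[-\pi,\pi]$. The dispersion is
\begin{equation}
\epsilon=e_k+u,\qquad u=-2t_k\cos z ,
\label{eq:band}
\end{equation}
where $e_k$ is any tetragonal planar band whose only periods are
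reciprocal lattice vectors. The RLYD band has
$e_k=-2t_1(\cos k_x+\cos k_y)-4t_2\cos k_x\cos k_y-\mu$ and
$t_k=t_3(\cos k_x-\cos k_y)^2/4$, with
$(t_1,t_2,t_3,\mu)=(0.25,-0.1,0.05,-0.4)$~eV. RLYD report that setting
$t_3=0$ hardly changes their phase diagram. We take $t_k=0$ at first
and restore the hopping later.

In both theories the linearized gap equation has the form
\begin{equation}
\lambda\Delta=-{\cal V}(w\Delta),
\label{eq:lin}
\end{equation}
where ${\cal V}$ is convolution with $V$ for singlets and with $-V/3$
for triplets. In BCS theory $\nu=0$ and
$w=\tanh(\epsilon/2T)/2\epsilon$. In Eliashberg theory $w=T|G|^2$, with
$G$ the dressed normal-state propagator; we use any frequency cutoff
and, as usual, gaps even in frequency. We need only that $w$ is
positive, has the symmetry of the band, and is independent of $z$ when
$t_k=0$.

The harmonics $e^{inz}$, which describe pairs $n$ planes apart, then
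decouple. Their singlet kernel is ${\cal V}_n=(-1)^nW_n$, where
\begin{equation}
W_n(q,\nu)=\int_0^\pi\frac{dp}{\pi}\,V(q,\pi+p,\nu)\cos np .
\end{equation}
For $n\ne0$, integration by parts turns the integrand into
$(-\partial_pV)\sin(np)/n$. On $(0,\pi)$ we have $-\partial_pV>0$, and
$|\sin np|<|n|\sin p$ for $|n|\ge2$. Hence
\begin{equation}
W_1>0,\qquad |W_n|<W_1\quad(|n|\ge2).
\label{eq:Wn}
\end{equation}

Our first result concerns the leading instability. {\it Suppose that
\begin{equation}
W_0(Q,\nu)-W_1(Q,\nu)<W_0(0,\nu)+W_1(0,\nu)
\label{eq:crit}
\end{equation}
at the frequencies entering the theory. Then, for every planar band,
coupling, and temperature, the largest eigenvalue of
Eq.~(\ref{eq:lin}) is nondegenerate and belongs to the $A_{1g}$ singlet
$\Delta_1\cos z$, with $\Delta_1$ positive and independent of $z$.}
The comparison includes the triplets and the two-dimensional
representations. The nodes lie exactly at $z=\pm\pi/2$.

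We derive this from a positivity property that will also be used below
$T_c$. Let $i$ denote $k$ or $(k,\omega)$, with integration weights
implied in sums. If $K_i>0$ and $\psi_i>0$ satisfy $W_1\psi=K\psi$, then
\begin{equation}
\langle v,(K+{\cal V}_n)v\rangle\ge0
\label{eq:pos}
\end{equation}
for all $n$ and both spin channels. For $v\ne0$, equality occurs only
for singlets with $n=\pm1$ and $v\propto\psi$. The function $v$ is
arbitrary, except that for the $n=0$ triplet we impose $\sum_kv=0$, as
the Pauli principle requires.

To prove Eq.~(\ref{eq:pos}), note that any real symmetric kernel $A$
obeys
\begin{equation}
\langle v,(K-A)v\rangle=\frac12\sum_{ij}A_{ij}\psi_i\psi_j
\left|\frac{v_i}{\psi_i}-\frac{v_j}{\psi_j}\right|^2
+\sum_i\left[K_i-\frac{(A\psi)_i}{\psi_i}\right]|v_i|^2 .
\label{eq:id}
\end{equation}
With $A=W_1$ this settles the $n=\pm1$ singlets. Applied to $|v|$, it
also shows that $K+R$ is strictly positive for every symmetric kernel
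with $|R_{ij}|<(W_1)_{ij}$. By Eq.~(\ref{eq:Wn}), this covers all
remaining channels with $n\ne0$.

For $n=0$, let $C(\nu)$ be the mean of the two sides of
Eq.~(\ref{eq:crit}). The functions $W_0\pm W_1$ are averages of $V$
with the nonnegative weights $1\pm\cos p$, so each is largest at $q=Q$
and smallest at $q=0$. Thus $W_0-W_1<C<W_0+W_1$ for all $q$, that is,
\begin{equation}
W_0=C+R,\qquad |R|<W_1 .
\end{equation}
The kernel $C$ is independent of $q$ and is a positive superposition of
the functions $e^{-s|\nu|}$, so it is positive semidefinite. It can
only raise the singlet form, and it annihilates the triplet. This
proves Eq.~(\ref{eq:pos}).

By the Perron-Frobenius theorem, the operator $W_1w$ has a simple
largest eigenvalue $\lambda_1$. Its eigenfunction $\Delta_1$ is positive
and therefore fully symmetric. Taking $\psi=w\Delta_1$ and
$K=\lambda_1/w$ in Eq.~(\ref{eq:pos}) shows that all other eigenvalues
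are smaller. Singlet symmetry combines $n=\pm1$ into $\cos z$, which
completes the proof of the first result.

Condition (\ref{eq:crit}) is sharp in BCS theory, as the RLYD planar
band itself shows. Since $\mu=4t_2$, its saddle points $(\pi,0)$ and
$(0,\pi)$ lie on the Fermi line. As $T\to0$ their neighborhoods
contribute of order $\ln^2T$ to $\bar w=\sum_kw$, and the rest of the
zone only of order $|\ln T|$. The measure $w/\bar w$ therefore tends to
equal masses at these two points. Since the kernels are continuous,
\begin{equation}
\frac{\lambda_1}{\bar w}\to\frac{W_1(Q)+W_1(0)}2,\qquad
\frac{\lambda_{B_{1g}}}{\bar w}\to\frac{W_0(Q)-W_0(0)}2 .
\end{equation}
If Eq.~(\ref{eq:crit}) is strictly reversed, $d_{x^2-y^2}$ pairing wins
at small $V_0$. Equality in Eq.~(\ref{eq:crit}) is thus the exact
$V_0\to0$ phase boundary of the RLYD model at $t_3=0$.

To express the condition through the correlation lengths, define
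\begin{equation}
U_\pm(b)=\int_0^\pi\frac{dp}{\pi}\,\frac{1\pm\cos p}{b+p^2},\qquad
D(b)=U_+(b+\delta)-U_-(b),
\end{equation}
with $\delta=2\pi^2\xi_{ab}^2/\xi_c^2$. Equation~(\ref{eq:crit}) says
that $D(b)>0$ at $b=(1+|\nu|/\omega_{\rm SF})/\xi_c^2$. Let $\delta_*$
be the root of $U_+(\delta_*)=U_-(0)=[{\rm Si}(\pi)-2/\pi]/\pi$. Its
value is about 1.78. The proof uses only $\delta_*<4$, which follows
from $U_+(4)<1/4<U_-(0)$. {\it Condition (\ref{eq:crit}) holds at all
frequencies whenever
\begin{equation}
\xi_c/c\ge r_*\,\xi_{ab}/a,\qquad r_*=\pi\sqrt{2/\delta_*}\approx3.33,
\label{eq:ratio}
\end{equation}
and no smaller constant has this property.}

Since $D$ decreases with $\delta$, it suffices to treat
$\delta=\delta_*$. Let $S(x)$ be the cumulative distribution of
$p^2+\delta$ under the weight $(1+\cos p)/\pi$, minus that of $p^2$
under $(1-\cos p)/\pi$. Integration by parts gives
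\begin{equation}
D(b)=\int_0^\infty\frac{S(x)\,dx}{(b+x)^2},\qquad
\int_0^\infty S(x)\,dx=4-\delta .
\label{eq:S}
\end{equation}
The function $S$ falls from zero on $(0,\delta)$ and rises to zero on
$(\pi^2,\pi^2+\delta)$. In between, the ratio of the two densities is
\[
\frac{1+\cos\sqrt{x-\delta}}{1-\cos\sqrt x}\,\sqrt{\frac{x}{x-\delta}} .
\]
This ratio decreases, so $S$ has at most one local maximum there.
Because $\int S>0$, it follows that $S$ is positive on one interval
$(x_1,x_2)$ and nonpositive elsewhere.

In the variable $y=x^{-2}$, the function $h=(b+x)^{-2}$ vanishes at
$y=0$ and has derivative $(1+b\sqrt y)^{-3}$. For $b>0$ it is therefore
increasing and strictly concave. Its chord $A_1y+A_0$ through the
points $x_1$ and $x_2$ has $A_0>0$, and $h-A_1y-A_0$ is positive exactly
on $(x_1,x_2)$. Multiplying by $S$ and integrating, we obtain
$D(b)>A_1D(0)+A_0(4-\delta_*)>0$, since $D(0)=0$.

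Conversely, $D(0)<0$ for $\delta>\delta_*$. Equation~(\ref{eq:crit}) is
then reversed once both lengths are large, so $r_*$ is optimal. For
short lengths, Eq.~(\ref{eq:S}) gives $b^2D\to4-\delta$, and the
critical ratio tends to $\pi/\sqrt2\approx2.22$. This is near the value
2 found by RLYD at finite coupling.

The leading instability is now known, but what state does it lead to?
Consider a finite periodic lattice with an even number $L\ge6$ of
planes, where $n$ is the shortest separation between two planes. A
general BCS state is specified by a density matrix $\gamma$ and a pair
amplitude $\alpha=-\alpha^T$, both matrices in site and spin. Its free
energy is \cite{FHSS}
\begin{equation}
F={\rm Tr}\,e\gamma+\frac12\langle\alpha,{\cal V}\alpha\rangle
+\frac T2\,{\rm Tr}\,\varphi(M^2),\qquad
M=\left(\begin{array}{cc}1-2\gamma&-2\alpha\\
-2\alpha^\dagger&2\gamma^T-1\end{array}\right),
\label{eq:F}
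\end{equation}
with $M^2\le1$. Here ${\cal V}$ multiplies the singlet and triplet
parts of $\alpha(r,r')$ by $V(r-r')$ and $-V(r-r')/3$. The function
$\varphi(y)=-\ln2+\sum_{j\ge1}y^j/[2j(2j-1)]$ is minus the entropy of a
level with occupation $(1-\sqrt y)/2$. It is strictly convex.

Group the planes into adjacent pairs, and let $B$ be the matrix that
exchanges the two planes of each pair, so that $B^2=1$. Minimize $F$
over states with $\gamma=\gamma_k$ and $\alpha=\psi_kB\,i\sigma_y$. Since
$W_1>0$ we may take $\psi\ge0$, and $\psi\not\equiv0$ when $\lambda_1>1$.
The minimizer, marked by a star, satisfies
\begin{equation}
\Delta_k\equiv(W_1\psi)_k=K_k\psi_k,\qquad
\gamma_{*k}=\frac12-\frac{e_k}{K_k},\qquad
K_k=2E_k\coth\frac{E_k}{2T},
\label{eq:dimer}
\end{equation}
with $E_k^2=e_k^2+\Delta_k^2$. In particular $\Delta_k>0$ everywhere.
We call this the bilayer state. The even and odd combinations of two
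paired planes have gaps $\pm\Delta_k$, so it is a nodeless $s^\pm$ state
with period $2c$.

Our second result is that {\it under condition (\ref{eq:crit}) the
bilayer state is the global minimum of $F$ for all $0<T<T_c$. It is
unique up to translation by one plane and one phase per bilayer.} The
competing states may be inhomogeneous, contain triplets, or break time
reversal.

We use Klein's inequality, following the strategy of
Ref.~\onlinecite{FHSS}. For strictly convex $\varphi$ and Hermitian $X$
and $Y$, it states that
${\rm Tr}[\varphi(X)-\varphi(Y)-\varphi'(Y)(X-Y)]\ge0$, with equality
only at $X=Y$. Although the bilayer state breaks translation symmetry,
$M_*^2=\tanh^2(E_k/2T)$ does not, and $\varphi'(M_*^2)=K/8T$. We also
have
${\rm Tr}\,KM^2=2\,{\rm Tr}\,K[(1-2\gamma)^2+4\alpha\alpha^\dagger]$.
Completing the square in $\gamma$ and using $(K+{\cal V})\alpha_*=0$, we
find
\begin{equation}
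F-F_*\ge\frac12{\rm Tr}\,K(\gamma-\gamma_*)^2
+\frac12\langle\alpha,(K+{\cal V})\alpha\rangle ,
\label{eq:bound}
\end{equation}
with equality exactly when $M^2=M_*^2$. Here $K$ acts on the first
argument of $\alpha(r,r')$. For each fixed $r'$, the last term is a sum
of the forms (\ref{eq:pos}) over $n$ and spin, and the triplet part
vanishes at $r=r'$ as required. Hence $F\ge F_*$.

If $F=F_*$, then $\gamma=\gamma_*$ and $M^2=M_*^2$. Moreover $\alpha$ is
a singlet between adjacent planes $l$ and $m$, with amplitude
$\psi_kB_{lm}(P)$ for the planar momenta $(k,P-k)$. Suppose
$B_{lm}(P)\ne0$. Exchange symmetry makes $\psi_k/\psi_{P-k}$ constant,
and hence equal to 1. The off-diagonal block of $M^2=M_*^2$ gives
$\gamma_{*k}=\gamma_{*P-k}$. Since $\psi_k$ and $\gamma_{*k}$ determine
$e_k$, the vector $P$ is a period of the band, so $P=0$. The diagonal
block now gives $BB^\dagger=1$, or
\begin{equation}
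|B_{l-1,l}|^2+|B_{l,l+1}|^2=1,\qquad B_{l-1,l}\,\overline{B_{l,l+1}}=0 .
\label{eq:alt}
\end{equation}
The bonds therefore alternate between modulus one and zero, as claimed.

Equation~(\ref{eq:bound}) also locates the boundary of this phase for a
given band when Eq.~(\ref{eq:crit}) fails. {\it Among singlet states
uniform within the planes, the bilayer state is a global minimum if and
only if $K+W_0\ge0$ on even functions of $k$.} Sufficiency follows
because Eq.~(\ref{eq:crit}) was used only for $n=0$. For necessity,
take $v$ real and even, keep $\gamma=\gamma_*$, and replace $\psi B$ by
$(\psi^2-\theta^2v^2)^{1/2}B+i\theta v$. This leaves $M^2$ unchanged, so
$F$ changes by $\theta^2\langle v,(K+W_0)v\rangle+O(\theta^4)$ per site.
When $v$ has $B_{1g}$ symmetry, the instability is toward $s^\pm+id$.

The second result carries over to Eliashberg theory in its
Fermi-surface form, whenever $\lambda_1>1$. Here we compare singlet
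states that are uniform within the planes but arbitrary along $c$. The
energy-integrated propagator at $i=(k,\omega)$ is a Hermitian matrix
$\hat g_i$ with $\hat g_i^2=1$. Its diagonal blocks $g$ and $-g'$ are odd
in $\omega$, its off-diagonal block $f$ is even, and all three are
matrices in the plane index. The matrix version of the free energy of
Ref.~\onlinecite{YA} is
\begin{equation}
F_E=-\langle\omega,g+g'\rangle-\frac12\langle g,Vg\rangle
-\frac12\langle g',Vg'\rangle+\langle f,Vf\rangle .
\end{equation}
The kernel $V$ acts on the $(l,m)$ entry as $(-1)^{l-m}W_{l-m}$. Sums
run over any symmetric mesh of $k$ and $\omega$, weighted by $\pi T$
times the density of states.

Minimize $F_E$ over states with $g=g'=\chi_i$ and $f=\psi_iB$, where
$\chi_i^2+\psi_i^2=1$. On odd functions restricted to $\omega>0$, the
interaction becomes $V(\omega-\omega')-V(\omega+\omega')$, which is
positive at every wave vector. We may therefore take $\chi,\psi\ge0$ for
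$\omega>0$, and $\psi\not\equiv0$ when $\lambda_1>1$. Stationarity gives
the Eliashberg equations
\begin{equation}
K\chi=\omega+W_0\chi,\qquad K\psi=W_1\psi ,
\label{eq:El}
\end{equation}
where $K_i$ is a Lagrange multiplier. These equations make $K$, $\psi$,
and $\chi$ strictly positive for $\omega>0$. In the manner of Luttinger
and Tisza \cite{LT}, we add the constant
$\frac12\sum_iK_i{\rm Tr}\,\hat g_i^2$ to $F_E$ and complete the square:
\begin{equation}
F_E-F_{E*}=\frac12\langle g-\chi,(K-V)(g-\chi)\rangle
+(g\to g')+\langle f,(K+V)f\rangle .
\end{equation}
The last term is nonnegative by Eq.~(\ref{eq:pos}). In the first two,
the kernel on odd functions is positive at every $q_z$, so each of its
harmonics is bounded in modulus by the zeroth.
Equation~(\ref{eq:El}) gives $W_0\chi<K\chi$ for $\omega>0$. Hence
Eq.~(\ref{eq:id}), with $\chi$ in place of $\psi$, shows that $K-V$ is
strictly positive. Thus $F_E\ge F_{E*}$. Equality forces $g=g'=\chi$ and
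$f=\psi B$ with a nearest-neighbor matrix $B$, and $\hat g^2=1$ returns
Eq.~(\ref{eq:alt}).

One might hope to recover the nodal state at other correlation lengths.
Our third result rules this out. {\it For $t_k=0$, any correlation
lengths, and any $T>0$, a translation-invariant singlet state whose gap
depends on $k_z$ is never a global minimum of $F$.}

The argument is one of convexity, akin to those of
Ref.~\onlinecite{convex}. Suppose such a minimum has amplitude
$\alpha=\sum_n\alpha_n(k)e^{inz}$, with $\alpha_n(-k)=\alpha_{-n}(k)$.
It is self-consistent, so $M^2=(1-2\gamma)^2+4|\alpha|^2=\tanh^2(E/2T)$.
Put $s_k^2=\sum_{n\ne0}|\alpha_n(k)|^2$ and
$\Sigma_{lm}=(-1)^l\delta_{lm}$, and form the trial state
\begin{equation}
\tilde\alpha=sB+i\,{\rm Re}\,\alpha_0+\Sigma\,{\rm Im}\,\alpha_0,\qquad
1-2\tilde\gamma={\rm sgn}(e_k)\,\langle(1-2\gamma)^2\rangle_z^{1/2}.
\end{equation}
Because $B$ and $\Sigma$ anticommute,
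$\tilde M^2=\langle M^2\rangle_z\le1$. Neither the kinetic nor the
entropy term of $F$ increases. The intra-planar interaction is
unchanged, since each plane carries $i\alpha_0$ or $i\bar\alpha_0$. The
inter-planar interaction does not increase either, because
Eq.~(\ref{eq:Wn}) and the Schwarz inequality give
\begin{equation}
\sum_{n\ne0}(-1)^n\langle\alpha_n,W_n\alpha_n\rangle
\ge-\langle s,W_1s\rangle .
\label{eq:CS}
\end{equation}

At a minimum all these comparisons are equalities. Equality in
Eq.~(\ref{eq:CS}) requires $\alpha_n=0$ for $|n|\ge2$, and its terms
connecting $k$ to $-k$ require $\alpha_1=\alpha_{-1}$. Equality in the
entropy requires $E$, and hence
$|\alpha|^2=|\alpha_0+2\alpha_1\cos z|^2$, to be independent of $z$.
So $\alpha_1=0$, and the gap does not depend on $z$, a contradiction.

We now restore the hopping, using the Fermi-surface form of BCS theory.
In it $V$ and $t_k$ are evaluated on the planar Fermi line, $e$ is
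integrated over the real axis, and frequency sums have a large cutoff.
This form applies when $T$, $\Delta$, and $t_k$ are small compared with
the energies over which $V$ and the density of states vary. It places
no restriction on $t_k/\Delta$. The shift $e\to e-u$ removes the
hopping from the uniform gap equation,
\begin{equation}
\Delta=-V(w\Delta),\qquad w=\pi T\sum_\omega\frac1\Omega,\qquad
\Omega=\sqrt{\omega^2+\Delta^2}.
\label{eq:unif}
\end{equation}
In this approximation our first result therefore holds for any $t_k$.
The nodal state below $T_c$ is a real, nonzero solution of
Eq.~(\ref{eq:unif}) with $\Delta(k,z+\pi)=-\Delta(k,z)$.

Our fourth result is that {\it any such solution is unstable to pairing
at momentum $\pi/c$ if $|u|\le|\Delta|$ throughout the Fermi surface.
At $T=0$ it suffices that
\begin{equation}
|u|<|\Delta|\sinh\zeta_*\approx1.509\,|\Delta|,\qquad
\zeta_*\tanh\zeta_*=1,
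\label{eq:thr}
\end{equation}
away from the nodes.}

To see this, add a small field $i\eta(k,z)$ that pairs $(k,z)$ with
$(-k,\pi-z)$. Take $\eta$ real, with
$\eta(-k,\pi-z)=\eta(k,z)=-\eta(k,z+\pi)$. In the Nambu spaces at $z$
and $z+\pi$, the Hamiltonian is
\begin{equation}
H=\left(\begin{array}{cc}(e+u)\tau_3+\Delta\tau_1&i\eta\tau_1\\
-i\eta\tau_1&(e-u)\tau_3-\Delta\tau_1\end{array}\right).
\label{eq:H}
\end{equation}
Expand $(i\omega-H)^{-1}$ to first order in $\eta$. The $\tau_2$ part is
odd in $\omega$ and sums to zero. The $\tau_1$ part gives
$\lambda_\pi\eta=-V(w_\pi\eta)$, with
\begin{equation}
w_\pi=T\sum_\omega\int
\frac{(\Omega^2+e^2-u^2)\,de}{[\Omega^2+(e+u)^2][\Omega^2+(e-u)^2]}
=\pi T\sum_\omega\frac{\Omega}{\Omega^2+u^2}.
\end{equation}
The nodal state is unstable if the largest eigenvalue $\lambda_\pi$
exceeds one.

The gap equation itself supplies a trial function. The derivative
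$\Delta'=\partial_z\Delta$ has the symmetries required of $\eta$.
Differentiating Eq.~(\ref{eq:unif}) gives $\Delta'=-V(w_1\Delta')$, where
$w_1=\pi T\sum_\omega\omega^2/\Omega^3$. Inserting $v=w_1\Delta'$ into
$\lambda_\pi\ge-\langle v,Vv\rangle/\langle v,v/w_\pi\rangle$ yields
\begin{equation}
\lambda_\pi\ge\frac{\langle\Delta',w_1\Delta'\rangle}
{\langle\Delta',(w_1^2/w_\pi)\Delta'\rangle}.
\end{equation}
Thus $\lambda_\pi>1$ if $w_\pi>w_1$ away from the nodes. Now
\begin{equation}
w_\pi-w_1=\pi T\sum_\omega
\frac{\Omega^2\Delta^2-\omega^2u^2}{\Omega^3(\Omega^2+u^2)},
\label{eq:diff}
\end{equation}
and every term is positive when $|u|\le|\Delta|$ and $\Delta\ne0$. At
$T=0$, with $\sinh\zeta=|u/\Delta|$, the sum becomes
\begin{equation}
\int_0^\infty d\omega\left[\frac{\Delta^2}{\Omega^3}
-\frac{u^2}{\Omega(\Omega^2+u^2)}\right]=1-\zeta\tanh\zeta .
\end{equation}
This proves both statements.

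Neither constant can be improved in general for this mode. Take $t_k=t$,
with a $q$-independent interaction that reaches only to adjacent planes.
Then $\Delta=\Delta_0\cos z$, the eigenfunction is $\eta\propto\sin z$,
and $\lambda_\pi=\langle w_\pi\sin^2z\rangle_z/\langle w_1\sin^2z\rangle_z$.
Since $|u/\Delta|=2t/\Delta_0$ is constant, Eq.~(\ref{eq:thr}) is the
exact threshold at $T=0$. With the weak-coupling ratio
$\Delta_0=2.14\,T_c$, it reads $t<1.61\,T_c$. For $t\ll T_c$,
Eq.~(\ref{eq:diff}) is proportional to $\Delta^2-u^2$ near $T_c$, and
the instability sets in when $\Delta_0(T)$ reaches $2t$.

Even a small period-doubling component removes the nodes.
Equation~(\ref{eq:H}) gives $|\det H|=|e^2+\eta^2-(u+i\Delta)^2|^2$, which
can vanish only where $u\Delta=0$. If $\Delta$ vanishes only at
$z=\pm\pi/2$, then $u=0$ at all such points. The determinant there is
$(e^2+\eta^2+\Delta^2)^2$, which is positive when $\eta\ne0$ at the former
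nodes.

It remains to settle whether a normal region lies between the two
phases in the BCS phase diagram of RLYD. {\it It does not: for their
band with any $t_3$, $T_c>0$ for all $V_0>0$, $\xi_c>0$, and
$\xi_{ab}\ge0$.} No Fermi-surface approximation is needed here. Because
$t_k$ vanishes quadratically on the zone diagonals, the Fermi surface
contains the four vertical lines $k=(\pm\pi/3,\pm\pi/3)$, and the
velocity along each is constant and nonzero. Take $\Delta=\cos z$ within
a distance $\rho$ of these lines and zero elsewhere. At each $z$, the
integral of $w$ over this region is
$\kappa\rho[1+O(\rho)]\ln(1/T)+O(1)$, with $\kappa>0$ independent of $z$.
At low $T$ the variational principle then gives
\begin{equation}
\lambda\ge-\frac{\langle w\Delta,Vw\Delta\rangle}{\langle\Delta,w\Delta\rangle}
\ge\kappa\rho\,[\min_qW_1-O(\rho)]\ln\frac1T .
\end{equation}
For small fixed $\rho$ this diverges as $T\to0$, by Eq.~(\ref{eq:Wn}).

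These results have the same scope as the RLYD model. The interaction is
fixed, and magnetic order, vertex corrections, and phase fluctuations
are omitted; the last are discussed in Ref.~\onlinecite{Potter}. We
have found the global minimum only at zero hopping. At finite hopping
we have proved an instability, in an approximation that requires the
Fermi line to avoid the saddle points. It therefore does not decide
whether the nodes survive for the particular RLYD values of $\mu$ and
$t_3$.

In summary, the choice between inter-planar $A_{1g}$ and $d_{x^2-y^2}$
pairing becomes independent of the planar band once
Eq.~(\ref{eq:crit}) holds, and in particular in the region
(\ref{eq:ratio}). The horizontal nodes found at $T_c$ are not a property
of the equilibrium state of electronically decoupled planes, which
instead form fully gapped $s^\pm$ bilayers. The nodes can survive only
if the $c$-axis dispersion exceeds the gap somewhere on the Fermi
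surface. An inter-planar superconductor with weaker hopping should
double its $c$-axis period below $T_c$ and show activated behavior at
low temperature.

\end{document}
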